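\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Wd}{\mathrm{Weld}}
\newcommand{\Md}{\mathcal{M}^{\mathrm{disk}}}
\newcommand{\cut}{\rightsquigarrow}
\newcommand{\e}{\varepsilon}

\title{Radial conformal welding of quantum triangles\\ with arbitrary weights}
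\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang and Yu showed that a quantum triangle of weights $(W_1,W_2,W_3)$, welded to itself, is a Liouville disk decorated by an independent radial SLE, provided that $W_2+W_3=W_1+2$ and $W_1\neq\gamma^2/2$. We identify this welding for all positive weights. The surface is always a Liouville disk with one bulk and one boundary marked point. The interface is independent of it, and its law is an explicit reweighting of a radial SLE with three force points. This law has finite mass if and only if $|W_2-W_3|<W_1+2$ and $W_1+W_2+W_3>\gamma^2-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

When Liouville quantum gravity (LQG) surfaces are glued along their boundaries according to quantum length, the seam is typically a Schramm--Loewner evolution (SLE) independent of the glued surface. Sheffield \cite{She16} found this for quantum wedges. It was then extended to general wedges and cones \cite{DMS14}, to quantum disks \cite{AHS20} and to quantum triangles \cite{ASY22}. The finite-volume surfaces are described by Liouville conformal field theory, and their welding identities have become a source of exact formulas; see e.g.\ \cite{AHS21,ARS21,ASYZ24,LSYZ24}.

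Ang and Yu \cite{AY24} studied the radial problem, in which two sides of a single quantum triangle are glued to each other. They solved it for weights with $W_2+W_3=W_1+2$ and $W_1\ne\gamma^2/2$. In this paper we remove both conditions (Theorem~\ref{thm:main}), and we determine exactly when the law of the interface is a finite measure (Theorem~\ref{thm:mass}).

\subsection{Quantum triangles}

Fix $\gamma\in(0,2)$, $\kappa=\gamma^2$ and $Q=\frac\gamma2+\frac2\gamma$. Write $\Md_2(W)$ for the law of the two-pointed quantum disk of weight $W$. For $W<\frac\kappa2$ it is a Poissonian chain of beads with intensity $\Md_2(\kappa-W)$, run for a time sampled from Lebesgue measure.

Following \cite{ASY22}, a Liouville field on a disk can be given a boundary \emph{vertex} of any weight $W>0$. For $W>\frac\kappa2$ this is an insertion of size $\beta=\gamma+\frac{2-W}\gamma$, with a factor $(Q-\beta)^{-1}$ in the measure. For $W=\frac\kappa2$ it is the limit recalled in Section~\ref{sec:labels}. For $W<\frac\kappa2$ it is a vertex of weight $\kappa-W$ to which an independent chain from $\Md_2(W)$ is attached. We call the disk carrying the Liouville field the \emph{core}.

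The quantum triangle $\QT(W_1,W_2,W_3)$ has three vertices $a_1,a_2,a_3$, in counterclockwise order. The surface $\Md_{1,1}(W,W')$ has a bulk insertion of size $Q-\frac W{2\gamma}$ and one vertex of weight $W'$. We embed its core in $\bbD$ with these points at $0$ and $1$. Finally, $\int_0^\infty\QT(W_1,W_2,W_3;\ell,\ell)\,d\ell$ is the law of a triangle whose two sides at $a_1$ have equal lengths; see Section~\ref{sec:diag}.

\subsection{Radial conformal welding for all weights}

Given $W_1,W_2,W_3>0$, we set
\[
\rho_i=W_i-2\ \ (i=1,2,3),\qquad W'=W_2+W_3,\qquad \rho_0=W_1+2-W',\qquad h_\rho=\frac{\rho(\rho+4-\kappa)}{4\kappa}.
\]
Thus $\rho_0+\rho_2+\rho_3=\rho_1$, and the constraint of \cite{AY24} reads $\rho_0=0$.

Let $\eta$ be a continuous curve in $\overline\bbD$ from $1$ to $0$ generating a radial Loewner chain with domains $\bbD_t$. Let $J_t$ be the open arc of $\partial\bbD\setminus\eta([0,t])$ lying in $\partial\bbD_t$, and let $\tau\le\infty$ be the first time at which $J_t$ is empty. Call $t<\tau$ \emph{late} if the remainder of $\eta$, viewed in $\bbD_t$ with its prime ends, avoids the closure of $J_t$. All late times give the same arc $J=J_t$. Let $\Omega$ be the component of $\bbD\setminus\eta$ adjacent to $J$. Let $\psi:\Omega\to\bbH$ be the conformal map sending $J$ onto $(0,1)$ and $\eta(\tau)$ to $\infty$, where $\eta(\infty)=0$. For $u\in\partial\bbD\setminus\{1\}$, let $E_u$ be the event that $\eta$ is such a curve, has a late time, and $u\in J$.

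Let $P^u$ be the law of radial $\SLE_\kappa$ from $1$ to $0$ with force points of weights $\rho_3,\rho_2,\rho_0$ at $e^{i0^-},e^{i0^+},u$. If $\tau<\infty$, the force points merge at time $\tau$ and the curve continues as radial $\SLE_\kappa(\rho_1)$. We define the measure $\m=\m(W_1,W_2,W_3)$ on $\bigcup_uE_u$ by
\begin{equation}\label{eq:m}
\m|_{E_u}=\frac{|1-u|^{\rho_0(W'-2)/2\kappa}}{|\psi'(u)|^{h_{\rho_0}}\,\psi(u)^{\rho_0\rho_2/2\kappa}\,(1-\psi(u))^{\rho_0\rho_3/2\kappa}}\;P^u|_{E_u}.
\end{equation}
These formulas agree on overlaps (Section~\ref{sec:curve}), so $\m$ is a well defined $\sigma$-finite measure. If $W'<\frac\kappa2$, then $\Md_{1,1}(W_1,W')$ has a chain. In that case we precede $\eta$ by independent chordal $\SLE_\kappa(\rho_3;\rho_2)$ curves in its beads.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,2)$ and all $W_1,W_2,W_3>0$ there is a constant $c\in(0,\infty)$ such that
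\begin{equation}\label{eq:main}
\Md_{1,1}(W_1,W_2+W_3)\otimes\m(W_1,W_2,W_3)=c\int_0^\infty\Wd\big(\QT(W_1,W_2,W_3;\ell,\ell)\big)\,d\ell .
\end{equation}
That is, cutting a sample of the product measure on the left along its curve gives a surface with law $c\int_0^\infty\QT(W_1,W_2,W_3;\ell,\ell)\,d\ell$, and welding the two sides at $a_1$ recovers the sample.
\end{theorem}

The core of the triangle is $\Omega$. The components cut off on the right and on the left before time $\tau$ form the chains at $a_2$ and $a_3$, and the components inside $\bbD_\tau$ form the chain at $a_1$. If all $W_i\ge\frac\kappa2$, then $J=\partial\bbD\setminus\{1\}$ and any one $u$ describes all of $\m$.

When $\rho_0=0$, the density in \eqref{eq:m} is $1$ and $P^u$ is radial $\SLE_\kappa(\rho_3;\rho_2)$, which is the setting of \cite[Theorem 1.1]{AY24}. The case $W_1=\frac{\gamma^2}2$ of that theorem was left open there, with the suggestion that it follows by a limit. We carry out this limit in Proposition~\ref{prop:crit}, and the reduction in \cite[Section 3.5]{AY24} then gives their statement at the critical weight.

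\begin{theorem}\label{thm:mass}
The measure $\m(W_1,W_2,W_3)$ is finite if and only if
\begin{equation}\label{eq:range}
|W_2-W_3|<W_1+2\qquad\text{and}\qquad W_1+W_2+W_3>\gamma^2-2 .
\end{equation}
\end{theorem}

To prove Theorem~\ref{thm:main} we split the interface at a point $p$ sampled from its quantum length. The part before $p$ depends on $(W_2,W_3)$ and sees the bulk point only as a spectator, so it can be analysed by chordal welding. The part after $p$ depends on $W_1$ and sees $a_2,a_3$ only as spectators, so it can be analysed using the single case $(W_1,W_1,2)$ of \cite{AY24}. The auxiliary point $u$ lets the spectators be exchanged without changing their total SLE charge, and it is removed at the end.

Several ingredients come from earlier work. Changing an insertion at the cost of a conformal derivative is a method of \cite{AHS21,ARS21}. It was used in \cite{ASY22} to remove the same weight constraint from the chordal welding of a disk and a triangle. That argument does not apply here directly, because all three vertices lie on the interface. The use of SLE partition functions as densities of random moduli comes from \cite{SY23}. Other particular self-weldings of triangles appear in \cite{ASYZ24,LSYZ24,DHTY26}, and \cite{AM26} applies radial welding to quantum Loewner evolution. A general theorem that Liouville surfaces are closed under welding is announced in \cite{ASY22,Ang23}; we are not aware that it has appeared, and we do not use it. We do not evaluate $c$ or the total mass of $\m$, and we do not treat the forested version \cite[Theorem 1.3]{AY24}.

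\medskip\noindent\textbf{Outline.}
Section~\ref{sec:pre} contains the preliminaries, and Section~\ref{sec:change} explains how to change spectators in a welding identity. Section~\ref{sec:crit} treats the weights $(\frac{\gamma^2}2,\frac{\gamma^2}2,2)$. Theorems~\ref{thm:main} and~\ref{thm:mass} are proved in Sections~\ref{sec:main} and~\ref{sec:mass}.

\section{Preliminaries on Liouville quantum gravity}\label{sec:pre}

We use probabilistic language for $\sigma$-finite measures. We write $M\cut M'$ if cutting a sample from $M$ along its curve gives a sample from $cM'$ for some $c\in(0,\infty)$.

\subsection{Liouville fields with labelled points}\label{sec:labels}

Let $\LF^{\bx}$ be the law of the Liouville field on $\bbH$ or $\bbD$ with marked points $\bx$, normalized as in \cite{AHS21,AY24}. Let $\cL_\phi$ be the quantum length measure, and put $\Delta_\beta=\frac\beta2(Q-\frac\beta2)$. Every marked point has a \emph{label}, which specifies its effect on the field and a real \emph{charge}. We use the following labels.
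\begin{itemize}
\item An \emph{insertion of charge $\rho$} is a boundary insertion of size $\gamma-\rho/\gamma$. Any real $\rho$ is allowed, and no chain is attached.
\item A \emph{vertex} of weight $W$ has charge $W-2$. A \emph{dual vertex} of weight $W$ is the same object with charge $\kappa-2-W$.
\item A bulk point has either size $Q-\frac{W_1}{2\gamma}$ and charge $\frac12(\kappa-4-W_1)$, or size $\gamma$ and charge $0$.
\end{itemize}
In each case the size $\beta$ and the charge $\rho$ satisfy
\begin{equation}\label{eq:kpz}
\Delta_\beta+h_\rho=1 .
\end{equation}
Points of size $\gamma$ and charge $0$ are \emph{typical}. Adding one and integrating over its position amounts to sampling a point from quantum length or area \cite{AHS21}. Up to a constant, a vertex of weight $2$ is a typical point.

Near a vertex with $\mu=Q-\beta>0$, in logarithmic coordinates, the semicircle averages of the field evolve as $X_t=B_{2t}-\mu t$. By Williams's decomposition, $\mu^{-1}$ times the law of $X$ equals $\int_0^\infty e^{-\mu a}\,\mathsf B_a^\mu\,da$. Under $\mathsf B^\mu_a$ the path has drift $\mu$ until it hits $a$, and afterwards has drift $-\mu$ and is conditioned to stay below $a$. The vertex of weight $\frac\kappa2$ is defined by taking $\mu=0$ in this formula \cite[Section 2.5]{ASY22}.

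Let $U$ be a Jordan neighbourhood of a boundary point $x$ which meets the boundary in an interval, and whose closure contains no other marked point. Let $f$ map $U$ conformally to the unit half-disk, with $x$ going to $0$ and the interval to the diameter. Let $\mathfrak h$ be the harmonic extension of $\phi|_{U^c}$ to $U$, with Neumann conditions on the interval. For an insertion of size $\beta$, define the kernel $K_{U,x}$ as follows: weight by $e^{\beta\mathfrak h(x)/2}|f'(x)|^{-\beta^2/4}$, and sample the field in $U$ as $\mathfrak h$ plus a mixed boundary Gaussian free field plus $\frac\beta2G_U(\cdot,x)$. For a vertex, also include the factor $(Q-\beta)^{-1}$, the critical radial process in the coordinate $f$, or the chain, as appropriate. For a bulk point of size $\alpha$, take $f$ onto $\bbD$, the weight $e^{\alpha\mathfrak h(x)}|f'(x)|^{-\alpha^2/2}$, and the singularity $\alpha G_U(\cdot,x)$.

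\begin{lemma}\label{lem:kernel}
For every label, $\LF^{\bx\cup\{x\}}=\LF^{\bx}(d\phi|_{U^c})\,K_{U,x}$. Under the LQG coordinate change by a conformal map $\psi$ defined near $U$, the kernel $K_{U,x}$ becomes $|\psi'(x)|^{\Delta}K_{\psi(U),\psi(x)}$. Here $\Delta=\Delta_\beta$ on the boundary and $\Delta=2\Delta_\alpha$ in the bulk.
\end{lemma}

\begin{proof}
The second claim holds because $\mathfrak h(x)$ changes by $Q\log|\psi'(x)|$. Except for the critical vertex, the first claim is Girsanov's theorem together with the Markov property of the field.

For the critical vertex it is the definition when $U$ is a half-disk. So we must show that two neighbourhoods $U'\subset U$ give the same measure. They do for each $\mu>0$. Fix $\phi|_{U^c}$ and integrate both measures against $Fe^{-\cL_\phi(I)}$. Here $I$ is the boundary interval of $U$, and $F$ is a bounded continuous function of finitely many averages of $\phi$ away from $x$.

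For fixed $a$, the laws $\mathsf B^\mu_a$ can be coupled so that, as $\mu\to0$, the paths converge locally uniformly and $e^{\gamma X_t/2}$ converges in $L^1(dt)$. By a first moment bound, $\cL_\phi(I)$ then converges in probability. For domination, keep only the length in the window $t\in[T_a+1,T_a+2]$, where $T_a$ is the time of the maximum. Its first negative moment shows that level $a$ contributes at most $Ce^{\gamma(m-a)/2}$, uniformly in $\mu\le1$, where $m=\sup_{|f|\le1/2}|\mathfrak h|$. For $U'$ the variable $m$ is random, but it has Gaussian tails. Hence we may let $\mu\to0$. Since $\cL_\phi(I)<\infty$ at $\mu=0$, these test functions determine the measure.
\end{proof}

\subsection{Charge-neutral surfaces and curves}

Consider labelled points $\bx$ in $\overline\bbH$ with a prescribed cyclic order on the boundary. We count each bulk point twice, at $z$ and $\bar z$, and we always require the total charge to be $\kappa-4$. Writing $q_j$ for the charges, set
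\[
Z(\bx)=\prod_{j<k}|x_j-x_k|^{q_jq_k/2\kappa},
\]
omitting any point at $\infty$. Then $Z$ is M\"obius covariant with exponents $h_{q_j}$, which also defines it in $\bbD$. By \eqref{eq:kpz} and the covariance of the Liouville field \cite{HRV18,AHS21}, the measure $Z(\bx)\LF^{\bx}d\bx$ is M\"obius invariant. Fix three boundary points, or one bulk and one boundary point, and integrate over the others. This gives a law on quantum surfaces which, up to a constant, does not depend on the points fixed. We denote it by $\cN(\cdot)$, listing the bulk point first and the boundary points counterclockwise.

The first boundary point may serve as the \emph{root} of a curve. The root is either a vertex of weight $4$, or a vertex of weight $W'$ with force points of weights $\rho_3,\rho_2$ immediately to its left and right. Let $P=P^{\bx}$ be the law of $\SLE_\kappa$ from the root in which every other marked point is a force point. Its weight is its charge, doubled for a bulk point. These weights sum to $\kappa-6$. By \cite[Theorem 3]{SW05}, $P$ is therefore conformally invariant, and does not depend on the choice of target until the possible targets are separated. Force points that are swallowed together merge.

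\subsection{Prescribing equal lengths}\label{sec:diag}

Let $M$ be the law of a Liouville surface, and let $D$ be the difference of the lengths of two boundary arcs. A disintegration over $D$ is defined only for almost every value, so we specify the version used at $D=0$.

Take a smooth $f\ge0$ on the core, with zero normal derivative, which is positive at an interior point of one arc. Its support should be a small neighbourhood of that point containing no marked point. Write $\phi=\phi^\perp+\xi f$ with $\xi=(\phi,f)_\nabla/(f,f)_\nabla$. Given $\phi^\perp$, the variable $\xi$ has a Gaussian density $\mathsf p$, and $D$ is a smooth function of $\xi$ with nonvanishing derivative. In particular $D$ has an absolutely continuous law. Define $M\delta(D)$ by replacing $\xi$ with the zero $\xi_0$ of $D$ and weighting by $\mathsf p(\xi_0)/|D'(\xi_0)|$. The weight is $0$ if there is no zero.

Given two choices of $f$, condition on the part of $\phi$ orthogonal to both. The coarea formula in the plane then shows that they give the same measure. So $f$ may be chosen depending on the positions of marked points and independent curves. We have the following rules.
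\begin{enumerate}[(D1)]
\item The operation $\delta(D)$ commutes with cutting, sampling points and applying kernels, when these take place away from some admissible $f$. For cutting, this is the conformal invariance of $(\cdot,\cdot)_\nabla$.
\item If $D=\ell-\ell'$, where $\ell,\ell'$ are functions of independent surfaces and have absolutely continuous laws, then $(M\times M')\delta(D)=\int M(\ell)\times M'(\ell)\,d\ell$. Indeed, here the choice of versions does not matter.
\item If an endpoint of one arc is a typical point, $\delta(D)$ places it where $D=0$ and restricts to the event that this is possible. To see this, put $f$ on the other arc and use quantum length as the coordinate of the point.
\end{enumerate}
This is the meaning of $\int\QT(W_1,W_2,W_3;\ell,\ell)\,d\ell$. By (D3) it agrees with the usage in \cite{AY24} for the weights $(W,W,2)$.

\subsection{Known welding results}

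\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{ASY22}}]\label{thm:chordal}
Let $W,A_1,A_2,A_3>0$, and embed the core of $\QT(W+A_1,W+A_2,A_3)$ as $(\bbH,\infty,0,1)$. Let $\n$ be the law of chordal $\SLE_\kappa(W-2;A_2-2,A_1-A_2)$ from $0$ to $\infty$ with force points $0^-;0^+,1$, weighted by $\psi'(1)^{h_{A_3-2}-h_{A_1-A_2}}$. Here $\psi$ maps the component adjacent to $1$ onto $\bbH$, fixes $1$, and sends the first and last boundary points visited by the curve to $0$ and $\infty$. In the beads at the $i$th vertex, $i=1,2$, draw independent $\SLE_\kappa(W-2;A_i-2)$ curves. Then
\[
\QT(W+A_1,W+A_2,A_3)\otimes\n\ \cut\ \int_0^\infty\Md_2(W;\ell)\times\QT(A_1,A_2,A_3;\ell)\,d\ell .
\]
Moreover, $\n$ is finite if and only if $\max(A_3,\kappa-A_3)<A_1+A_2+2$.
\end{theorem}

The last condition is the inequality $\alpha<\alpha_0$ of \cite[Theorem 1.4]{ASY22}, which in our notation reads $h_{A_3-2}<h_{A_1+A_2}$.

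\begin{theorem}[{\cite[Theorem 1.2]{AY24}}]\label{thm:AY}
Let $W>0$ with $W\ne\frac\kappa2$, and let $L,R$ be the left and right boundary lengths of a quantum disk. Then
\begin{equation}\label{eq:AY}
\Md_{1,1}(W,W+2)\otimes\mathrm{raSLE}_\kappa(0;W-2)\ \cut\ \Md_2(W)|_{\{L>R\}},
\end{equation}
where the right side of the disk is glued to the initial segment of its left side.
\end{theorem}

In both theorems the welding is unique, because the interface is conformally removable \cite{DMS14}. This property persists when the law of the curve is changed absolutely continuously.

For $W\ge\frac\kappa2$ put $\mu=\frac W\gamma-\frac\gamma2$. On the strip, a sample of $\Md_2(W)$ is $\hat\phi^W+\mathbf c$ with $\mathbf c\sim\frac\gamma2e^{-\mu c}dc$. The radial part of $\hat\phi^W$ is minus a two-sided solution of $dY=\mu\coth(\mu Y/2)\,dt+\sqrt2\,dB$ started from $0$. The drift increases with $\mu$, so we can couple these fields so that
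\begin{equation}\label{eq:mono}
\hat\phi^W\uparrow\hat\phi^{\kappa/2}\qquad\text{as }W\downarrow\tfrac\kappa2 .
\end{equation}
The length and area measures then converge in total variation. The perimeter of $\hat\phi^{\kappa/2}$ has finite mean, because $\bbE e^{-\gamma Y_t/2}=O(t^{-3/2})$ when $\mu=0$.

\begin{lemma}\label{lem:disk}
For every $W>0$, adding a typical point to one side of $\Md_2(W)$ gives a constant multiple of $\QT(W,W,2)$.
\end{lemma}

\begin{proof}
For $W\neq\frac\kappa2$ see \cite[Sections 3.4 and 5.1]{AY24}. For $W>\frac\kappa2$ the constant does not depend on $W$ \cite[Proposition 2.18]{AHS21}. Integrate both sides against $Fe^{-\text{perimeter}}$, with $F$ a compactly supported continuous function of finitely many averages of the field, and let $W\downarrow\frac\kappa2$. The disk side converges by \eqref{eq:mono}, and the triangle side converges as in the proof of Lemma~\ref{lem:kernel}.
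\end{proof}

\section{Changing the spectators}\label{sec:change}

\subsection{The curve}\label{sec:curve}

Let $\bx,\bx'$ be two labellings of the same points which differ only on a set $S$ not containing the root. Write $h_x,h'_x$ for the exponents of $x\in S$. Let $g_t$ be any conformal map from the unexplored domain at time $t$ to $\bbH$. Let $\bx_t$ be the image configuration, consisting of the tip, with charge $2$, and the current force points. Counting bulk points twice, set
\begin{equation}\label{eq:N}
N_t=\prod_{x\in S}|g_t'(x)|^{h'_x-h_x}\;\frac{Z(\bx'_t)}{Z(\bx_t)} .
\end{equation}
This does not depend on the choice of $g_t$. The factors involving no point of $S$ cancel, so $N_t$ makes sense even when another force point touches the tip.

\begin{lemma}\label{lem:curve}
\begin{enumerate}[(i)]
\item For the curve up to time $t$, on the event that no point of $S$ has been hit or separated from the target, $Z(\bx')P^{\bx'}=N_t\,Z(\bx)P^{\bx}$.
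\item Suppose $S$ lies in a closed boundary arc $I$ containing neither the root nor the target. Let $E$ be the event that the curve is continuous up to the target and avoids $I$. On $E$, let $\psi$ uniformize the complementary component $\Omega$ adjacent to $I$. Let $\by$ consist of the images of the force points on the closed uncut arc of $\partial\Omega$ and of the point where the curve leaves $\Omega$, the latter carrying all remaining charge. Then the identity in (i) holds on $E$ for the whole curve, with $(\psi,\by)$ replacing $(g_t,\bx_t)$ in \eqref{eq:N}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The process $N$ is a smooth function of the driving function, the force points and the derivatives $g_t'(x)$. Its It\^o drift is therefore absolutely continuous in time. At almost every time no force point touches the driving function, and there the drift vanishes by \cite[Theorem 6]{SW05}. So $N$ is a local martingale. Girsanov's theorem shows that weighting by $N/N_0$ changes the weights from $\bx$ to $\bx'$, and $N_0=Z(\bx')/Z(\bx)$.

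(ii) Let $\sigma\le\infty$ be the time when $I$ is separated from the target, and normalize $g_t$ at three points of $I$. On $E$ we have $g_t\to\psi$ near $I$ as $t\uparrow\sigma$. The piece $\eta([t,\sigma])$ has vanishing spherical diameter, and it either ends at the target or separates the target from $I$. By the Beurling estimate, the tip and all force points off the uncut arc converge to a single point outside $\psi(I)$. Thus $N_t$ converges on $E$ to the stated limit, which lies in $(0,\infty)$.

Stop when $N$ leaves $(1/n,n)$ or the curve comes within $1/n$ of $I$. Apply (i) along stopping times increasing to $\sigma$, and then let $n\to\infty$. This proves the claim up to time $\sigma$. After $\sigma$ the points of $S$ have merged, with the same total charge in both labellings, so the two laws agree.
\end{proof}

Apply (ii) to $S=\{u,u'\}$ with charges $(\rho_0,0)$ and $(0,\rho_0)$. The numerator in \eqref{eq:m} is $Z(\bx)$, and the denominator is $|\psi'(u)|^{h_{\rho_0}}Z(\by)$. So the two formulas \eqref{eq:m} agree on $E_u\cap E_{u'}$, as claimed in the introduction.

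\subsection{The field}

Consider an identity $M\cut M'$ of the following kind. Under $M$, a Liouville surface is cut along an independent curve, either completely or up to a time sampled from the quantum length of the curve. Under $M'$, a distinguished component $\Omega$, embedded by a map $\psi$, carries a Liouville field. This field is coupled to the remaining data only through lengths along the cut. A \emph{spectator} is a marked point lying in $\Omega$ or on its uncut boundary, away from the cut. Identities involving spectators are always restricted to the event that these points lie in such positions.

\begin{lemma}\label{lem:exchange}
\begin{enumerate}[(i)]
\item Typical spectators may be added to both sides, or removed from both sides.
\item The insertions or vertices at the spectators may be changed in both Liouville fields, provided $M$ is also weighted by $\prod_x|\psi'(x)|^{h'_x-h_x}$.
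\item Suppose the uncut side is $\cN(\bx)\otimes P^{\bx}$ and $\Omega$ is described by $\cN(\by)$. Here $\by$ is the image configuration of Lemma~\ref{lem:curve}, possibly with extra typical points. Then the identity remains true after any relabelling of the spectators that preserves their total charge.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Quantum length and area are intrinsic, so we may sample a point from them on both sides. To remove such a point, weight by a function of the cut surface whose integral over the allowed positions is $1$, and then forget the point.

(ii) For a spectator $x$ let $U_x=\psi^{-1}(B_\e(\psi(x)))$. Restrict to the event that these sets have disjoint closures which avoid the cut and the other marked points. This event, and the lengths along the cut, do not depend on the field inside the $U_x$. By Lemma~\ref{lem:kernel}, each side of the identity is a measure on the data outside the $U_x$, followed by the kernels $K_{\psi(U_x),\psi(x)}$.

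The kernels are nonzero and $\sigma$-finite, so they can be cancelled by integrating a function of kernel integral $1$. Now apply the kernels of the new labels. On the cut side this gives the new Liouville field. On the uncut side, Lemma~\ref{lem:kernel} gives the new Liouville field times $\prod_x|\psi'(x)|^{\Delta_x-\Delta'_x}$. Use \eqref{eq:kpz} and let $\e\to0$.

(iii) Apply (ii) and multiply both sides by $Z(\by')/Z(\by)$. The total weight on the uncut side is \eqref{eq:N}, so Lemma~\ref{lem:curve} turns $Z(\bx)P^{\bx}$ into $Z(\bx')P^{\bx'}$.
\end{proof}

\section{The critical weight}\label{sec:crit}

\begin{proposition}\label{prop:crit}
The identity \eqref{eq:AY} holds for $W=\frac\kappa2$.
\end{proposition}

\begin{proof}
We let $W\downarrow\frac\kappa2$. On both sides of \eqref{eq:AY} the additive constant of the field has density proportional to $e^{(\gamma/2-W/\gamma)c}$. So it suffices to compare the probability laws obtained by fixing the boundary length $L-R$ of the uncut surface to be $1$. Put $q=\frac{2W}\kappa-1$, which tends to $0$.

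\medskip\noindent\textbf{Step 1: The fields.}
Let $\phi_0$ be a free boundary field on $\bbD$, and set
\[
\phi^W=\phi_0-\big(Q-\tfrac W{2\gamma}\big)\log|\cdot|-\big(\gamma-\tfrac W\gamma\big)\log|\cdot-1| .
\]
The conditioned field on the left is $\phi^W-\frac2\gamma\log\cL_{\phi^W}(\partial\bbD)$, weighted by $\cL_{\phi^W}(\partial\bbD)^q$. Both insertions increase to limits below $Q$, and the limiting boundary length has finite mean. Hence the fields converge, the area measures converge in total variation, and the weights tend to $1$ in $L^1$.

The conditioned field on the right is $\hat\phi^W-\frac2\gamma\log(\hat L-\hat R)$, weighted by $(\hat L-\hat R)_+^q$, where $\hat L,\hat R$ are the side lengths of $\hat\phi^W$. By \eqref{eq:mono} it converges in the same sense, with weights tending to $1_{\hat L>\hat R}$.

\medskip\noindent\textbf{Step 2: The curves.}
The angle $y$ from the driving point to the force point solves $dy=\frac W2\cot(y/2)\,dt-\sqrt\kappa\,dB$ with $y_0=0$. The driving angle is $\frac2W(y+\sqrt\kappa B)-y$. Use the same $B$ for all $W$. Since $\cot$ is decreasing,
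\[
|y^W_t-y_t^{\kappa/2}|\le\tfrac12(W-\tfrac\kappa2)\int_0^t|\cot(y_s^{\kappa/2}/2)|\,ds .
\]
So the driving functions converge locally uniformly, and the first hitting times of $\pi$ by $y$ converge.

At that hitting time, map to $\bbH$ with the tip, the bulk point and the force point at $0,i,\infty$. By \cite{SW05}, the rest of the curve is chordal $\SLE_\kappa$ with a force point of weight $\kappa-4-W$ at $i$. Write the image of $i$ under the centred Loewner map as $e^{-r}(\sinh V_r+i)$, and use $r$ as time. It\^o's formula gives
\[
dV=\big(\tfrac\kappa4-\tfrac W2\big)\tanh V\,dr+\sqrt{\kappa/2}\;d\tilde B,\qquad V_0=0 .
\]
The capacity time and the driving function are respectively
\[
\tfrac12\int_0^re^{-2s}\cosh^2V_s\,ds\qquad\text{and}\qquad\int_0^re^{-s}\sinh V_s\,ds-e^{-r}\sinh V_r .
\]
Use the same $\tilde B$ for all $W$. Then $V^{\kappa/2}$ is a Brownian motion and $|V_r^W-V_r^{\kappa/2}|\le\frac12(W-\frac\kappa2)r$. By dominated convergence, both displayed quantities converge uniformly on $r\in[0,\infty]$.

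For $W\ge\frac\kappa2$ the curve is simple and tends to its target \cite{MS17}. We have thus obtained conformal maps from $\bbH$ onto $\bbD\setminus\eta^W$, sending $0$ to $0$ and $\infty$ to $e^{i0^+}$, which converge locally uniformly to the corresponding map for $W=\frac\kappa2$.

\medskip\noindent\textbf{Conclusion.}
Pull the fields on the left back by these maps. They converge as distributions on $\bbH$. Their area measures converge vaguely with converging total masses, since an independent curve has zero quantum area. Now embed both sides in $(\bbH,0,\infty)$ so that half of the area lies in the unit half-disk. Both sides converge in law to their versions at $W=\frac\kappa2$, and they agree for $W>\frac\kappa2$. Finally, the lengths on the two sides of $\eta^{\kappa/2}$ agree by \cite{She16} and local absolute continuity. For the same reason the curve is removable away from its endpoints, and hence removable.
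\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the following labels throughout this section.
\begin{itemize}
\item $z$ is a bulk point of size $Q-\frac{W_1}{2\gamma}$, and $u$ is an insertion of charge $\rho_0$.
\item $o$ and $p$ are roots, of weights $W'$ and $4$ respectively.
\item $a_2,a_3$ are vertices of weights $W_2,W_3$, and $a_1$ is a dual vertex of weight $W_1$.
\end{itemize}
On a surface containing $p,a_2,a_3$, let $D$ be the length of the arc from $p$ to $a_2$ minus that of the arc from $a_3$ to $p$. These arcs include the sides of any chains at $a_2,a_3$. Note that the curve in $\cN(z;o,u)\otimes P$ has law $P^u$.

\subsection{The interface near the boundary point}

\begin{proposition}\label{prop:outer}
Sample from $\cN(z;o,u)\otimes P$, sample a time $t$ from the quantum length of the curve in the core, and restrict to $\{u\in J_t\}$. Cutting up to time $t$ gives a constant multiple of
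\[
\cN(z;p,a_2,u,a_3)\,\delta(D),
\]
where $p$ is the tip. Given this surface, the rest of the curve has law $P$.
\end{proposition}

\begin{proof}
Given the field, quantum length is a continuous adapted increasing process. The last sentence therefore follows from the strong Markov property.

For the first claim we start from a chordal picture. Let $s$ be an insertion of charge $-\rho_2$. Let $w$ and $w^+$ be dual vertices of weights $W_3+2$ and $2$.

\medskip\noindent\textbf{Step 1: A complete chordal cut.}
Apply Theorem~\ref{thm:chordal} with $(W,A_1,A_2,A_3)=(W_3,2,W_2,2)$. The curve is $\SLE_\kappa(\rho_3;\rho_2,-\rho_2)$ weighted by $\psi'(1)^{-h_{-\rho_2}}$. Changing the third vertex to $s$ by Lemma~\ref{lem:exchange}(ii) cancels this weight. Hence
\begin{equation}\label{eq:full}
\cN(o,s,w)\otimes P\ \cut\ \int_0^\infty\Md_2(W_3;\ell)\times\cN(a_2,s,w^+;\ell)\,d\ell ,
\end{equation}
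where $\ell$ is the length of the interface.

\medskip\noindent\textbf{Step 2: The final segment of the same cut.}
Apply the mirror image of Theorem~\ref{thm:chordal} with $(W,A_1,A_2,A_3)=(2,W_3,2,W_3)$. It says that $\cN(p,w,a_3)\otimes P$ is cut into a triangle $\QT(W_3,2,W_3)$ on the left and a disk $\Md_2(2)$ on the right.

By Lemma~\ref{lem:disk}, the left piece is $\Md_2(W_3)$ with a typical point $p^-$; call this law $\Md_{2,\bullet}(W_3)$. Add two typical spectators on the uncut side of the right piece, and relabel them as $a_2$ and $s$. Their total charge remains $0$. By Lemmas~\ref{lem:disk} and~\ref{lem:exchange},
\begin{equation}\label{eq:partial}
\cN(p,a_2,s,w,a_3)\otimes P|_E\ \cut\ \int_0^\infty\Md_{2,\bullet}(W_3;\ell)\times\cN(p^+,a_2,s,w^+;\ell)\,d\ell .
\end{equation}
Here $p^+$ is typical, $\ell$ is the length from $p^\pm$ to the end of the interface, and $E$ is the event that the curve avoids the arc $[a_2,s]$. Before the relabelling $E$ was almost sure. So $P(E)>0$ for every configuration, by Lemma~\ref{lem:curve}.

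\medskip\noindent\textbf{Step 3: The initial segment.}
In \eqref{eq:full}, sample a point $p=\eta(t)$ from the quantum length of the curve in the core. Let $M$ be the law of the surface cut up to time $t$. Given this surface, the rest of the curve has law $P$. It lies in $E$ exactly when the right copy $p^+$ of $p$ is on the core of the right piece.

On this event, by (D1) and (D2), the two pieces with $p^\pm$ marked have the law on the right of \eqref{eq:partial} with $\delta(D)$ imposed. By (D1), with $f$ supported between $p^+$ and $a_2$, we may also impose $\delta(D)$ on both sides of \eqref{eq:partial}. Since the welding in \eqref{eq:partial} is unique,
\[
M\otimes P|_E=c\,\cN(p,a_2,s,w,a_3)\,\delta(D)\otimes P|_E .
\]
Integrate out the curve and divide by $P(E)$. This gives $M=c\,\cN(p,a_2,s,w,a_3)\,\delta(D)$.

\medskip\noindent\textbf{Step 4: Passing to the radial curve.}
In the identity of Step 3, $s$ and $w$ are spectators, of total charge $-\rho_2+\kappa-4-W_3=\kappa-2-W'$. Add a typical bulk spectator, and a typical boundary spectator between $s$ and $w$. Relabel these as $z$ and $u$, and make $s$ and $w$ typical. The total charge is now $(\kappa-4-W_1)+\rho_0=\kappa-2-W'$, so Lemma~\ref{lem:exchange}(iii) applies. Removing $s$ and $w$ leaves the event $\{u\in J_t\}$ and proves the proposition.
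\end{proof}

\subsection{The interface near the bulk point}

On a sample of $\cN(a_1,a_2,u,a_3)$, measure length from $a_1$ along the side $a_1a_i$ for $i=2,3$. Let $(\ell_i,\ell_i')$ be the interval occupied by the core, and set
\[
\cI=(\ell_2\wedge\ell_3,\ \ell_2'\wedge\ell_3').
\]
This interval is nonempty and bounded. For $\ell\in\cI$, let $p^+$ and $p^-$ be the points at distance $\ell$ from $a_1$ on the two sides. The condition $\ell\in\cI$ says that neither point has passed the core and that at least one lies on it.

\begin{proposition}\label{prop:inner}
Let $E$ be the event that the curve is continuous up to $z$ and avoids the closed arc from $a_2$ to $a_3$ through $u$. Then
\begin{equation}\label{eq:inner}
\cN(z;p,a_2,u,a_3)\otimes P|_E\ \cut\ \cN(a_1,a_2,u,a_3)\otimes1_{\ell\in\cI}\,d\ell ,
\end{equation}
where $p^\pm$ are the two copies of $p$.
\end{proposition}

\begin{proof}
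Let $v$ be a vertex of weight $W_1$. We first show that
\begin{equation}\label{eq:disk}
\cN(z;p,v)\otimes P\ \cut\ \Md_2(W_1)\otimes1_{0<\ell<L\wedge R}\,d\ell ,
\end{equation}
where $p^\pm$ are at distance $\ell$ from the first marked point of the disk.

On the left of \eqref{eq:disk}, let $L_0$ and $R_0$ be the lengths of the left and right arcs of the core from $p$ to $v$. Let $R_1$ be the right length of the chain at $v$, with $R_1=0$ if $W_1\ge\frac\kappa2$. These are functions of the cut surface, because the core corresponds to the beads up to the last one containing $p^+$ or $p^-$.

Start from \eqref{eq:AY} with $W=W_1$, which holds for every $W_1>0$ by Proposition~\ref{prop:crit}. Sample a time $t<\tau$ from the quantum length of the curve. Apply Proposition~\ref{prop:outer} with weights $(W_1,W_1,2)$. Here $u$ is typical and can be removed, $a_3$ is typical, and $a_2=v$. By (D3), cutting up to time $t$ gives the left side of \eqref{eq:disk} restricted to
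\[
A=\{L_0>R_0+R_1\}.
\]
On the other hand, by \eqref{eq:AY}, cutting along the whole curve gives the right side of \eqref{eq:disk} restricted to $\{L>R,\ t<\tau\}$. Now $t<\tau$ holds exactly when the point at distance $R$ along the left side lies on the core. So this event is also $A$, and \eqref{eq:disk} holds on $A$.

If $W_1<\frac\kappa2$, then on both sides of \eqref{eq:disk} the chain at $v$ is an independent factor with law proportional to $\Md_2(W_1)$. On the left this is the definition. On the right it follows from the Poisson structure, since the cut point time remaining after the last marked bead is again Lebesgue distributed. We have $0<\Md_2(W_1)[R<r]<\infty$ for all $r>0$, so this factor can be cancelled. Hence, for every $W_1$, \eqref{eq:disk} holds on $\{L_0>R_0\}$. Both sides are invariant under reflection and give zero mass to $\{L_0=R_0\}$. This proves \eqref{eq:disk}.

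Now distinguish the component adjacent to $v$, and add a typical spectator on each side of $v$. By Lemma~\ref{lem:disk}, a weight $W_1$ disk with two typical points on opposite sides of one bead has law $\cN(a_1,\cdot,v,\cdot)$. The requirement that these points be spectators next to $v$ is exactly $\ell\in\cI$. Relabel the three spectators as $a_2,u,a_3$. Their total charge is unchanged because $\rho_2+\rho_0+\rho_3=\rho_1$. Lemma~\ref{lem:exchange}(iii) gives \eqref{eq:inner}.
\end{proof}

\subsection{Joining the two parts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sample from $\cN(z;o,u)\otimes P|_{E_u}$, and sample a late time $t$ from quantum length. A time $t$ with $u\in J_t$ is late exactly when the rest of the curve lies in the event $E$ of Proposition~\ref{prop:inner}. So by Proposition~\ref{prop:outer}, cutting up to time $t$ gives a multiple of the left side of \eqref{eq:inner} with $\delta(D)$ imposed.

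By (D1), with $f$ supported on the core between $p$ and $a_2$, we may impose $\delta(D)$ on both sides of \eqref{eq:inner}. On the right side, $D$ is the difference of the lengths of $a_1a_2$ and $a_1a_3$, which does not depend on $\ell$. Therefore cutting along the whole curve gives a multiple of
\[
\cN(a_1,a_2,u,a_3)\,\delta(D)\otimes1_{\ell\in\cI}\,d\ell .
\]
The late times are exactly those at which the remaining length of the curve lies in $\cI$. Indeed, the remaining length is $\ell_2\wedge\ell_3$ at time $\tau$, and it is $\ell'_2\wedge\ell_3'$ when the last endpoint of $J$ is visited. Weighting by $1/|\cI|$ and forgetting $t$, we obtain
\begin{equation}\label{eq:withu}
\cN(z;o,u)\otimes P|_{E_u}\ \cut\ \cN(a_1,a_2,u,a_3)\,\delta(D).
\end{equation}

Embed the left side in $(\bbD,0,1)$, and embed the right side by $\psi$. The position of $u$ then has density $|1-u|^{\rho_0(W'-2)/2\kappa}$ on the left. Its image $y=\psi(u)$ has density $y^{\rho_0\rho_2/2\kappa}(1-y)^{\rho_0\rho_3/2\kappa}$ on the right. Divide both sides by the latter function. Then change the insertion at $u$ to size $\gamma$ by Lemma~\ref{lem:exchange}(ii), which weights the left side by $|\psi'(u)|^{-h_{\rho_0}}$.

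By \eqref{eq:m}, the left side is now $\Md_{1,1}(W_1,W')\otimes\m$ with a typical point on $J$. The right side is $\QT(W_1,W_2,W_3)\,\delta(D)$ with a typical point on the corresponding arc of the core. Removing this point gives the cutting identity in Theorem~\ref{thm:main}.

It remains to check that welding recovers the sample. The lengths on the two sides of the curve agree, because they do in each of the two stages above. The welding from $a_1$ to $p$ is unique by absolute continuity with respect to \eqref{eq:AY}. The remaining welding is unique by absolute continuity with respect to \eqref{eq:full}.
\end{proof}

\section{Proof of Theorem~\ref{thm:mass}}\label{sec:mass}

Write $\overline W=W_1+W_2+W_3$.

\subsection{Finite mass}

Assume \eqref{eq:range}, and set
\[
b=\frac{\rho_0}\kappa,\qquad a=\frac b4(\overline W-2-\kappa),\qquad \lambda=\frac b8(\overline W-2).
\]
Let $P^0$ be the law of radial $\SLE_\kappa(\rho_3;\rho_2)$, with radial Loewner maps $g_t$. Before time $\tau$, the driving point and the two force points divide the circle into three arcs. Let $2x$ and $2y$ be the lengths of the arcs to the left and right of the driving point, and let $2\omega$ be the length of $g_t(J_t)$. Thus $x+y+\omega=\pi$. The process $(y,\omega)$ has generator
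\[
\cG=\frac\kappa8\partial_y^2+\frac14\big(W_2\cot y+\rho_3\cot(y+\omega)\big)\partial_y+\frac12\big(\cot(y+\omega)-\cot y\big)\partial_\omega .
\]
In particular,
\[
-\dot\omega=\frac{\sin\omega}{2\sin x\sin y}\ge\tan\frac\omega2 .
\]
So for each $\e>0$, the time $T_\e$ at which $\omega=\e$ is bounded by a constant.

\begin{lemma}\label{lem:H}
There are $\theta\in(0,1)$, $C<\infty$ and a positive smooth function $H$ on $\{0<\omega\le\frac\pi6,\ x\ge0,\ y\ge0\}$ such that
\[
|(\cG+\lambda)H|\le C\,\omega^{\theta-1}|\dot\omega|\,H,
\]
and such that $H\sim\omega^a\sin^by$ as $\omega/(x\wedge y)\to0$.
\end{lemma}

\begin{proof}
Let $\cG_0$ be obtained from $\cG$ by replacing each $\cot s$ with $1/s$. For $H_0=\omega^{a+b}\Phi(y/\omega)$, the equation $\cG_0H_0=0$ becomes
\[
w(1+w)\Phi''+\frac2\kappa(W_2+W'w)\Phi'-bB\,\Phi=0,\qquad B=\frac{\overline W+2-\kappa}\kappa .
\]
It is solved by ${}_2F_1(-b,B;C_2;-w)$ with $C_2=2W_2/\kappa$. By Pfaff's transformation we may take
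\[
H_0=\omega^a(y+\omega)^b\,\frac{F(r)}{F(1)},\qquad r=\frac y{y+\omega},\qquad F(r)={}_2F_1(-b,C_2-B;C_2;r).
\]
Put $\nu=B+b=(2W_1+4-\kappa)/\kappa>0$. The formulas of Euler and Gauss give
\[
F(r)=(1-r)^\nu\,{}_2F_1(C_2+b,B;C_2;r),\qquad F(1)=\frac{\Gamma(C_2)\Gamma(\nu)}{\Gamma(C_2+b)\Gamma(B)} .
\]
By \eqref{eq:range}, both $B$ and $C_2+b=(W_1+2+W_2-W_3)/\kappa$ are positive. Hence $F>0$ on $[0,1]$. Fix $0<\theta<\nu\wedge1$. Then $F(r)-F(1)$, $(1-r)F'(r)$ and $(1-r)^2F''(r)$ are all $O((1-r)^\theta)$. Consequently
\begin{equation}\label{eq:log}
(y+\omega)\,\partial_y\log H_0=b+O((1-r)^\theta),\qquad \omega\,\partial_\omega\log H_0=a+O((1-r)^\theta).
\end{equation}

On $\{y\le\frac\pi2\}$ let $H_2=H_0\Sigma$ with $\Sigma=(\sin y/y)^b$. With $k(s)=\cot s-1/s$ we have
\[
\frac{(\cG+\lambda)H_2}{H_2}=\lambda+\frac{\cG\Sigma}\Sigma+\frac{(W_2+\rho_0)k(y)+\rho_3k(y+\omega)}4\,\partial_y\log H_0+\frac{k(y+\omega)-k(y)}2\,\partial_\omega\log H_0 .
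\]
The function $k$ is smooth and odd, and $\omega=O(1-r)$. So by \eqref{eq:log}, the right side differs by $O((1-r)^\theta)$ from its limit as $\omega\to0$ with $y$ fixed. That limit is
\[
\lambda+\frac\kappa8(bk'+b^2k^2)+\frac{W'-2}4\,bk\cot y+\frac{W'-2+\rho_0}4\,\frac{bk}y+\frac a2k' .
\]
Substituting $k'=-1-k^2-2k/y$ and $\cot y=k+1/y$ shows that it vanishes. Since $1-r=\omega/(y+\omega)$ and $|\dot\omega|\ge c\,\omega/(y+\omega)^2$, the required bound holds for $H_2$.

Define $H_3$ on $\{y\ge\frac\pi3\}$ in the same way, exchanging $(y,W_2)$ with $(x,W_3)$. On the overlap $\{\frac\pi3\le y\le\frac\pi2\}$ we have $|\dot\omega|\asymp\omega$. There both functions equal $\omega^a\sin^by\,(1+O(\omega^\theta))$, with the same error bound after applying $\partial_y$, $\partial_y^2$ or $\omega\partial_\omega$. So we may define $H$ by interpolating between $H_2$ and $H_3$ with a smooth cutoff in $y$.
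\end{proof}

Put $Y_t=e^{\lambda t}H(y_t,\omega_t)$. After time $T_{\pi/6}$, the process $Y_t\exp(-\int(\cG+\lambda)H/H\,dt)$ is a positive $P^0$-local martingale. By Lemma~\ref{lem:H}, the integral in the exponent is at most $C\int_0^{\pi/6}\omega^{\theta-1}d\omega$ in absolute value. Hence
\begin{equation}\label{eq:sup}
\sup_{\e<\pi/6}P^0[Y_{T_\e}]<\infty .
\end{equation}

Let $Z(u)$ be the numerator in \eqref{eq:m}. Let $e^{i\vartheta}$ be the driving point, and let $V^R,V^L$ be the force points. Apply Lemma~\ref{lem:curve}(i), with $S$ consisting of $u$ and the bulk point. On $\{u\in J_t\}$ it gives $Z(u)P^u=N_tP^0$, where
\[
N_t=e^{\lambda t}\,|g_t'(u)|^{h_{\rho_0}}\,|g_t(u)-e^{i\vartheta_t}|^{b}\,|g_t(u)-V_t^R|^{\rho_0\rho_2/2\kappa}\,|g_t(u)-V^L_t|^{\rho_0\rho_3/2\kappa}.
\]
Let $\psi_t:\bbD_t\to\bbH$ send $J_t$ to $(0,1)$ and the tip to $\infty$. On $E_u$, as $t\uparrow\tau$, we have $\psi_t\to\psi$ near $J$ and $\psi_t(0)\to\infty$, as in the proof of Lemma~\ref{lem:curve}. The triangle with corners $0,1,\psi_t(0)$ has angles $y,x,\omega$. So $\omega/(x\wedge y)\to0$, and $g_t\circ\psi_t^{-1}$ is asymptotically affine on $[0,1]$ with ratio $2\omega$. Since $a=h_{\rho_0}+\rho_0(\rho_2+\rho_3)/2\kappa$, we get
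\[
Z(u)\,\frac{Y_t}{N_t}\ \longrightarrow\ 2^{-a-b}\,\frac{d\m}{dP^u}\qquad\text{on }E_u .
\]
Take a dense sequence $(u_j)$, and split $P^0[Y_{T_\e}]$ according to the first $j$ with $u_j\in J_{T_\e}$. On $\bigcup_uE_u$ we have $J_{T_\e}=J$ for small $\e$. Fatou's lemma therefore gives $2^{-a-b}|\m|\le\liminf_{\e\to0}P^0[Y_{T_\e}]$, which is finite by \eqref{eq:sup}.

\subsection{Infinite mass}

\noindent\textbf{Case 1: $|W_2-W_3|\ge W_1+2$.}
By symmetry assume $W_3\ge W_1+W_2+2$, and fix $0<W<W_1/2$. Take a disk from $\Md_2(W)$ and a triangle from $\QT(W_1-W,W_2,W_3-W)$. Weld the two sides of the disk to the two sides of the triangle at $a_1$, integrating over both interface lengths. We compute the result in two orders, using Theorems~\ref{thm:chordal} and~\ref{thm:main} together with (D1) and (D2).

Welding first along $a_1a_3$ gives $\QT(W_1,W_2,W_3)$ with a curve measure $\n_1$, for which $(A_1,A_2,A_3)=(W_1-W,W_3-W,W_2)$. Welding first along $a_1a_2$ gives $\QT(W_1,W_2+W,W_3-W)$ with a curve measure $\n_2$, for which $(A_1,A_2,A_3)=(W_1-W,W_2,W_3-W)$. In both orders the final surface is described by $\Md_{1,1}(W_1,W')$. Restricting to an event of finite positive measure for this surface, we find
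\[
|\m(W_1,W_2,W_3)|\;|\n_1|=c\,|\m(W_1,W_2+W,W_3-W)|\;|\n_2|,\qquad c\in(0,\infty).
\]
By Theorem~\ref{thm:chordal}, $|\n_2|=\infty$. Also $|\n_1|<\infty$, because $W_1+W_3-2W+2>W_3+2>\max(W_2,4)$. The measure $\m(W_1,W_2+W,W_3-W)$ is nonzero by Theorem~\ref{thm:main}. Hence $|\m(W_1,W_2,W_3)|=\infty$.

\medskip\noindent\textbf{Case 2: $\overline W\le\kappa-2$.}
Now $W_1,W_2,W_3$ and $W'$ are all less than $\frac\kappa2$. We evaluate both sides of \eqref{eq:main} on the event $A$ that the welded surface has perimeter at most $1$.

The additive constant of the core of $\Md_{1,1}(W_1,W')$ has density $e^{(2+W'-W_1)c/2\gamma}$, and this exponent is positive. Quantum length has all negative moments. So the event that the core has perimeter at most $1$ has finite measure. The same holds for the chain, whose perimeter is a stable subordinator evaluated at a Lebesgue time. Thus $\Md_{1,1}(W_1,W')[A]<\infty$.

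The additive constant of the core of the triangle has density $e^{(\overline W+2-\kappa)c/2\gamma}$, and this exponent is nonpositive. So the event that this core has perimeter at most $\frac13$ has infinite measure. The event that the chains at $a_2$ and $a_3$ each have perimeter at most $\frac13$ has positive measure. Together these events imply $A$.

For the chain at $a_1$, the difference of the two side lengths is a symmetric stable process of index $1-2W_1/\kappa$, evaluated at a Lebesgue time. Its law is therefore $C|x|^{-2W_1/\kappa}dx$, whose density is bounded below on $[-1,1]$. By (D2), the right side of \eqref{eq:main} gives infinite mass to $A$. Hence $|\m|=\infty$, and Theorem~\ref{thm:mass} is proved. \qed

\begin{thebibliography}{DHTY26}

\bibitem[AHS20]{AHS20} M.~Ang, N.~Holden and X.~Sun. Conformal welding of quantum disks. arXiv:2009.08389.

\bibitem[AHS21]{AHS21} M.~Ang, N.~Holden and X.~Sun. Integrability of SLE via conformal welding of random surfaces. arXiv:2104.09477.

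\bibitem[AM26]{AM26} M.~Ang and D.~Mithal. Quantum Loewner evolution in quantum natural time: phases and Markov properties. arXiv:2605.03385.

\bibitem[Ang23]{Ang23} M.~Ang. Liouville conformal field theory and the quantum zipper. arXiv:2301.13200.

\bibitem[ARS21]{ARS21} M.~Ang, G.~Remy and X.~Sun. FZZ formula of boundary Liouville CFT via conformal welding. arXiv:2104.09478.

\bibitem[ASY22]{ASY22} M.~Ang, X.~Sun and P.~Yu. Quantum triangles and imaginary geometry flow lines. arXiv:2211.04580.

\bibitem[ASYZ24]{ASYZ24} M.~Ang, X.~Sun, P.~Yu and Z.~Zhuang. Boundary touching probability and nested-path exponent for non-simple CLE. arXiv:2401.15904.

\bibitem[AY24]{AY24} M.~Ang and P.~Yu. Radial conformal welding in Liouville quantum gravity. arXiv:2411.19810.

\bibitem[DHTY26]{DHTY26} X.~Di, N.~Holden, Z.~Tu and P.~Yu. Oriented planar maps and annular mating of trees. arXiv:2608.27630.

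\bibitem[DMS14]{DMS14} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

\bibitem[HRV18]{HRV18} Y.~Huang, R.~Rhodes and V.~Vargas. Liouville quantum gravity on the unit disk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

\bibitem[LSYZ24]{LSYZ24} H.~Liu, X.~Sun, P.~Yu and Z.~Zhuang. The bulk one-arm exponent for the CLE$_{\kappa'}$ percolations. arXiv:2410.12724.

\bibitem[MS17]{MS17} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem[She16]{She16} S.~Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. \emph{Ann. Probab.} 44, 2016.

\bibitem[SW05]{SW05} O.~Schramm and D.~B.~Wilson. SLE coordinate changes. \emph{New York J. Math.} 11, 2005.

\bibitem[SY23]{SY23} X.~Sun and P.~Yu. SLE partition functions via conformal welding of random surfaces. arXiv:2309.05177.

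\end{thebibliography}

\end{document}
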